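\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\LogCH}{LogCH}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Mpt}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ghost}{\overline{\mathsf M}}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\vir}{\mathsf{vir}}
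\newcommand{\red}{\mathsf{red}}
\renewcommand{\phi}{\varphi}

\title[A short proof of log splitting]{A short proof of the logarithmic splitting and loop theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the splitting and loop formula of Herr, Holmes and Spelier for pierced logarithmic stable maps, by computing both sides with ordinary intersection theory over a single smooth Artin fan. The same computation gives a version of the formula in which the nilpotent factor is cancelled.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A map from a nodal curve to a variety $X$ is the same as a map from the curve cut open at a node, taking equal values at the two new points. Behrend \cite{Beh} proved that virtual classes respect this description. Pulling back the virtual class along a gluing map $\gl$ of moduli of curves has the same effect as pulling back the virtual class for the cut curves along the diagonal $\Delta_X$. According to whether or not the node disconnects the curve, this is the splitting axiom or the loop axiom of Kontsevich and Manin \cite{KM}.

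Two difficulties appear when one prescribes tangencies to a divisor, as in logarithmic Gromov--Witten theory \cite{AC,GS}. Cutting a node can produce negative contact orders, and log curves cannot be glued. Punctured maps \cite{ACGS}, with the virtual class of \cite{BNR}, deal with the first. The pierced curves of Holmes and Spelier \cite{HS}, whose legs have finite length, deal with both. Herr, Holmes and Spelier \cite{HHS} constructed a virtual class on the stack $\Mpt_\Lambda(X)$ of pierced stable maps with discrete data $\Lambda$, and proved a splitting and loop formula for it. Our purpose is to give a shorter and more elementary proof of that formula.

\subsection{Main results}
Let $X$ be a smooth proper scheme with a strict normal crossings divisor. Let $\gl$ be one of the gluing maps
\begin{equation}\label{eq:gl}
\Mpt_{g_1,n_1+1}\times\Mpt_{g_2,n_2+1}\longrightarrow\Mpt_{g,n},
\qquad
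\Mpt_{g-1,n+2}\longrightarrow\Mpt_{g,n}
\end{equation}
of stacks of prestable pierced curves. Write $\gl^*\Lambda$ for the set of discrete data $\Xi$ obtained by cutting a map with discrete data $\Lambda$.

\begin{theorem}[{\cite[Theorem 7.4.1]{HHS}}]\label{thm:A}
In $\LogCH_*(\gl^*\Mpt_\Lambda(X))$ we have
\[
s_+s_-\,\gl^![\Mpt_\Lambda(X)]^\vir
=\sum_{\Xi\in\gl^*\Lambda}c_+^\Xi c_-^\Xi\,\Delta_X^![\Mpt_\Xi(X)]^\vir .
\]
\end{theorem}

The piecewise linear functions $s_\pm$ and the positive integers $c_\pm^\Xi$ are recalled in Section~\ref{sec:data}. Multiplication by $s_+s_-$ can lose information. In \cite{HHS} this factor is removed when $X$ has a suitable torus action, and in the separating case after altering $X$. Our proof removes it for every $X$ and both gluing maps, if the virtual class of $\Mpt_\Xi(X)$ is replaced by an explicit \emph{reduced} class of which it is a multiple (Definition~\ref{def:red}).

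\begin{theorem}\label{thm:B}
In $\LogCH_*(\gl^*\Mpt_\Lambda(X))$ we have
\[
\gl^![\Mpt_\Lambda(X)]^\vir=\sum_{\Xi\in\gl^*\Lambda}\Delta_X^![\Mpt_\Xi(X)]^\red .
\]
\end{theorem}

The virtual class comes from a product of divisors on a tropical moduli space. Each leg contributes its length $\ell_i$, and the amount $r_i$ by which it can be prolonged before it leaves the tropicalisation of $X$. The proof rests on three observations.
\begin{enumerate}
\item Such a product makes sense on any smooth Artin fan mapping to the tropical moduli space. A subdivision of the space of glued tropical maps serves for $\Lambda$ and $\Xi$ at once. Over it, both sides of the formula are ordinary virtual pullbacks of ordinary cycles.
\item Once two legs are glued, each can be prolonged along the other, so $r_+\ge\ell_-$ and $r_-\ge\ell_+$. The divisors of $r_\pm$ therefore impose no new condition, and act as Chern classes. This explains the factor $s_+s_-$ and shows how to cancel it.
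\item The pullback $\Delta_X^!$ becomes a virtual pullback along an unramified morphism, and this depends only on the obstruction \emph{bundle}. So we need not identify its obstruction theory, or check that it is compatible with any other.
\end{enumerate}
The proof occupies Sections~\ref{sec:diagram} and~\ref{sec:proof} and the one lemma of Appendix~\ref{sec:app}. What precedes it sets up the statement.

\subsection{Comparison to previous work}
The only earlier proof of Theorem~\ref{thm:A} that we know is that of \cite{HHS}. It first establishes a tropical gluing theorem (their \S7.3), using the homological piecewise polynomials of \cite{PRSS} and Radon subdivisions (their Appendix~A). It then lifts this theorem in four steps (their \S7.4), through an intermediate moduli space and an obstruction theory coming from the logarithmic diagonal of $X$. Both stages use a functoriality theorem for logarithmic virtual pullbacks (their Appendix~D). We use none of these results. In particular we never compose two logarithmic pullbacks, and piecewise polynomials appear only in Remark~\ref{rem:dictionary}, to match notation.

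The definitions of the moduli spaces, the virtual class and the pullbacks are those of \cite{HHS}. So is the idea that $\gl^!$ acts tropically as multiplication by $\ell_+\ell_-$, of which Lemma~\ref{lem:curves} is a non-logarithmic form. Like them, we use the normalisation sequence of the node, following \cite{Beh}. Working relative to the Artin fan of the target goes back to \cite{AW}, and treating negative contact orders by a refined intersection of divisors to \cite{BNR}. The fact behind observation (3) is Fulton's \cite[Proposition 6.1(a)]{Ful}; Siebert \cite{Sie} drew the analogous conclusion for virtual classes.

The reduced class and Theorem~\ref{thm:B} appear to be new. For the logarithmic double ramification cycle, a loop formula with no factor on the left is due to Spelier \cite{Spe}. We do not revisit the other results of \cite{HHS}, such as birational invariance or the equivariant and K\"unneth refinements.

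\section{Background and conventions}

\subsection{Log structures and targets}
We work over a field. Log structures are fine and saturated, except on pierced curves, and fibre products of log stacks are taken in that category. Put $\cA=[\mathbb A^1/\Gm]$. The components $D_1,\dots,D_m$ of the boundary of $X$ define a strict smooth morphism $X\to\cA^m$. Its relative tangent bundle is the log tangent bundle of $X$, which we call $T$.

We identify Artin fans with cone stacks \cite{CCUW}. Morphisms between them are log \'etale, so strict ones are \'etale. Call an Artin fan \emph{free} if it is of finite type and has a strict morphism to some $\cA^N$; it is then smooth. Every Artin fan of finite type has a free subdivision on which finitely many given piecewise linear functions become linear on cones.

\subsection{Virtual pullbacks}
We write $\CH_*$ for Kresch's Chow groups \cite{Kre} with rational coefficients. A morphism $h$ of Deligne--Mumford type with a perfect obstruction theory $E\to\LL_h$ has a virtual pullback $h^!$ \cite{Man}. We use the same symbol after base change, and after restriction to an open substack of the source.\footnote{The source is assumed in \cite{Man} to be stratified by global quotients, to ensure homotopy invariance for vector bundle stacks. Below this can fail only when we apply $\psi^!$ to a stack of unmarked curves of genus one. There the vector bundle stack is a global quotient of vector bundles, so the hypothesis is not needed. See \cite[\S2]{CI} for a recent account of these foundations.} We need three standard facts.
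\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} Virtual pullbacks commute with flat pullback, with projective pushforward, and with each other \cite[Theorems 4.1 and 4.3]{Man}. In particular, identities between them may be checked on fundamental classes of integral test stacks.
\item\label{V2} If perfect obstruction theories for $h_2$, $h_2h_1$ and $h_1$ form a morphism of distinguished triangles to $h_1^*\LL_{h_2}\to\LL_{h_2h_1}\to\LL_{h_1}$, then $(h_2h_1)^!=h_1^!h_2^!$ \cite[Theorem 4.8]{Man}.
\item\label{V3} If $h$ is lci and $E=\LL_h$, then $h^!$ takes the fundamental class of a pure-dimensional target to that of the source. This is immediate from the construction.
\end{enumerate}

Two cases will recur. First, a morphism $\psi\colon\cB\to\cC$ of free Artin fans is the composite of its graph, which is representable and lci, with a smooth projection. Pulling back along these gives an operator $\psi^!$, which satisfies \ref{V1} and $\psi^![\cC]=[\cB]$.

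Second, a non-negative integral conewise linear function $\phi$ on an Artin fan is a morphism to $\cA$. On any stack over the Artin fan, write $D(\phi)$ for the preimage of $B\Gm$, and write $\phi\cdot\alpha\in\CH_*(D(\phi))$ for the pullback of a class $\alpha$ along $B\Gm\to\cA$. For rational $\phi$ we define this by scaling. If $\phi\ge\phi'$ are integral then $D(\phi)\supseteq D(\phi')$ as closed substacks. On a stack whose support lies in $D(\phi)$ we have $\phi\cdot\alpha=c_1(\cO(\phi))\cap\alpha$.

\subsection{Logarithmic intersection theory}
A \emph{model} of a log stack $Y$ of finite type is a log alteration $\widetilde Y\to Y$ together with a strict morphism from $\widetilde Y$ to a free Artin fan $\cC$. The group $\LogCH_*(Y)$ is the colimit of the groups $\CH_*(\widetilde Y)$, with transition maps given by pullback between Artin fans \cite{Bar}. A piecewise linear function $\phi$ acts as $c_1(\cO(\phi))$, on any model where it is conewise linear.

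We recall how $\gl^!$ and $\Delta_X^!$ are defined in \cite[Appendix D]{HHS}. Let $h\colon U'\to U$ be a morphism of log stacks whose log cotangent complex $\LL_h^{\log}$ is perfect of amplitude $[-1,0]$, and let $Y'$ be open in $Y\times_UU'$. Represent a class on $Y$ by $\alpha\in\CH_*(\widetilde Y)$. Choose a model $(\widetilde Y',\cB)$ of $Y'$ with compatible morphisms $\widetilde Y'\to\widetilde Y$ and $\psi\colon\cB\to\cC$. The morphism
\[
e\colon\widetilde Y'\longrightarrow\widetilde Y\times_\cC\cB
\]
is strict, and its source and target are log \'etale over $Y'$ and $Y$. So $\LL_h^{\log}$ pulls back to an ordinary perfect obstruction theory for $e$, and one sets
\begin{equation}\label{eq:logpull}
h^!\alpha=e^!\psi^!\alpha\in\CH_*(\widetilde Y').
\end{equation}
The class in $\LogCH_*(Y')$ does not depend on the choices. Indeed, any two choices have a common refinement, and refining is a pullback between free Artin fans, which composes with $\psi^!$ and commutes with $e^!$. We use nothing about logarithmic pullbacks beyond this definition.

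\section{Pierced maps and their virtual classes}\label{sec:pierced}

\subsection{Pierced curves}\label{sec:curves}
A pierced curve $C/S$ (\cite{HS}, \cite[\S3.1]{HHS}) is a marked prestable curve which is a log curve away from the markings, and whose markings $p_i\colon S\to C$ are log sections. Each marking has a length $\ell_i\in\ghost_S$, which maps to zero in $\cO_S/\cO_S^\times$. The monoid $\ghost_{C,p_i}$ consists of the pairs $(v,a)\in\ghost_S\oplus\Z$ such that
\begin{equation}\label{eq:pierced}
a\ge0,\quad\text{or}\quad v+a\ell_i\text{ lies in $\ghost_S$ and maps to zero in }\cO_S/\cO_S^\times .
\end{equation}
Tropically, $(v,a)$ is a function on a leg of length $\ell_i$, with value $v$ at the vertex, slope $a$, and value $v+a\ell_i$ at the tip.

The stack $\Mpt_{g,n}$ of pierced curves has underlying stack $\mathfrak M_{g,n}$. Let $\cT_{g,n}=\mathfrak M_{g,n}^t\times\cA^n$ be the Artin fan of tropical curves with legs of length $\ell_i\ge0$. The tropicalisation $\Mpt_{g,n}\to\cT_{g,n}$ is strict. It factors through a smooth morphism to
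\[
\textstyle\bigcap_iD(\ell_i)=\mathfrak M^t_{g,n}\times B\Gm^n,
\]
because $\mathfrak M_{g,n}\to\mathfrak M_{g,n}^t$ is smooth.

\subsection{Pierced maps}
Discrete data $\Lambda$ consist of $g$, $n$, a curve class, and for each marking a vector $a_i\in\Z^m$ of contact orders and a connected component of $\bigcap_{a_{ij}\ne0}D_j$. The stack $\Mpt_\Lambda(X)$ parametrises log maps from pierced curves to $X$ which have these data and whose underlying map is stable.

Let $\cT_\Lambda$ be the Artin fan of curves in $\cT_{g,n}$ together with a map to $\mathbb R_{\ge0}^m$ which has integer slopes on the edges and slope $a_i$ on the $i$th leg. Write $x_{ij}$ for the $j$th coordinate of the tip of that leg. A map $C\to\cA^m$ is an $m$-tuple of sections of $\ghost_C$. By \eqref{eq:pierced}, it is therefore the same as a tropical map for which $x_{ij}$ maps to zero in $\cO_S/\cO_S^\times$ whenever $a_{ij}<0$.

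We treat $\Mpt_\Lambda(X)$ as being of finite type, as \eqref{eq:logpull} requires. Should it not be, everything below holds on arbitrary open substacks of finite type. We tacitly replace $\cT_\Lambda$ by a sufficiently large open substack of finite type.

For \emph{any} morphism $\cB\to\cT_\Lambda$ from a free Artin fan, form the tower
\begin{equation}\label{eq:tower}
W_\Lambda\xrightarrow{\ P_\Lambda\ }V_\Lambda\xrightarrow{\ t_\Lambda\ }Z_\Lambda\subseteq\cB,
\end{equation}
where
\begin{gather*}
Z_\Lambda=\bigcap_iD(\ell_i)\cap\bigcap_{a_{ij}<0}D(x_{ij}),\\
V_\Lambda=\Mpt_{g,n}\times_{\cT_{g,n}}Z_\Lambda,\qquad
W_\Lambda=\Mpt_\Lambda(X)\times_{\cT_\Lambda}\cB .
\end{gather*}
The morphism $t_\Lambda$ is smooth. The universal curve over $V_\Lambda$ comes with a map to $\cA^m$, and $W_\Lambda$ is open in the stack of lifts of this map to $X$. Since $X\to\cA^m$ is strict, log structures play no role in the lifting problem, and $P_\Lambda$ is strict and representable.

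Let $\pi\colon C\to W_\Lambda$ and $f\colon C\to X$ be the universal curve and map. By flatness, the cotangent complex of $C$ over the universal curve of $V_\Lambda$ is $\pi^*\LL_{P_\Lambda}$. The derivative of $f$ is thus an element
\begin{equation}\label{eq:pot}
df\in\Hom(f^*T^\vee,\pi^*\LL_{P_\Lambda})=\Hom\bigl((R\pi_*f^*T)^\vee,\LL_{P_\Lambda}\bigr).
\end{equation}
This is the usual perfect obstruction theory of a space of lifts (\cite[\S6]{BF}, \cite[Proposition 4.2]{ACGS}). Its formation commutes with base change.

\subsection{Virtual fundamental classes}
On $\cT_\Lambda$ put
\[
r_i=\min_{j\,:\,a_{ij}<0}\frac{x_{ij}}{|a_{ij}|}.
\]
An empty minimum is $\infty$, and \emph{a factor equal to $\infty$ is omitted from any product}. Call a formal product $\Phi=\phi_1\cdots\phi_d$ of non-negative rational piecewise linear functions \emph{admissible} if the minimum of its factors equals the minimum of all the $\ell_i$ and $r_i$. Suppose that the factors are conewise linear on $\cB$. Then $\bigcap_jD(\phi_j)$ and $Z_\Lambda$ have the same support, since both consist of the cones on whose interior this minimum is positive. So we can define
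\[
\langle\Phi\rangle_\cB=P_\Lambda^!\,t_\Lambda^*\bigl(\phi_1\cdots\phi_d\cdot[\cB]\bigr)\in\CH_*(W_\Lambda).
\]
Let $\psi\colon\cB\to\cC$ be a morphism of free Artin fans over $\cT_\Lambda$, with the factors already conewise linear on $\cC$. The tower over $\cB$ is the base change of the tower over $\cC$, so \ref{V1} and $\psi^![\cC]=[\cB]$ give
\begin{equation}\label{eq:basechange}
\psi^!\langle\Phi\rangle_\cC=\langle\Phi\rangle_\cB .
\end{equation}
In particular, all sufficiently fine free subdivisions of $\cT_\Lambda$ yield the same class $\langle\Phi\rangle\in\LogCH_*(\Mpt_\Lambda(X))$.

\begin{definition}[{\cite[\S\S4.5, 5]{HHS}}]
The virtual class is
\[
[\Mpt_\Lambda(X)]^\vir=\Bigl\langle\prod_{i=1}^n\ell_ir_i\Bigr\rangle .
\]
\end{definition}

\begin{remark}\label{rem:dictionary}
The wording in \cite{HHS} differs in two ways. First, their tropical maps go to the cone complex of $X$, carry curve classes at the vertices, and are balanced and stable. The resulting Artin fan is strict, hence \'etale, over $\cT_\Lambda$. This changes $V_\Lambda$ and $Z_\Lambda$ by \'etale maps, and does not change the class on $W_\Lambda$. Second, they regard $\prod\ell_ir_i$ as a homological piecewise polynomial. This denotes the unique class on $Z_\Lambda$ whose pushforward to $\cB$ is the corresponding product of first Chern classes \cite[Theorem 59]{PRSS}, and $\prod\ell_ir_i\cdot[\cB]$ has that pushforward.
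\end{remark}

\section{The gluing formula}

Fix $\Lambda$, and let $\gl\colon\Mpt_\Gamma\to\Mpt_{g,n}$ be either of the maps \eqref{eq:gl}. Call the two markings to be glued $q_+$ and $q_-$, and write $\ell_\pm$, $x_{\pm j}$ and $r_\pm$ for the associated functions. Let $\cT_\Gamma$ be the analogue of $\cT_{g,n}$ for $\Mpt_\Gamma$.

In the separating case we view a pair of curves as one disconnected curve, to which Section~\ref{sec:pierced} applies unchanged. The obstruction theory \eqref{eq:pot} is then a direct sum, so by \ref{V2} the virtual class is the exterior product of those of the two factors. We need not distinguish the two cases again.

\subsection{Splitting the discrete data}\label{sec:data}
The two sides of Theorem~\ref{thm:A} lie in the same group because of the universal property of gluing \cite[Theorem 5.10]{HS}, which says the following. The map $\gl$ sends a curve $C$ to a curve $C'$ with a new node of length $\ell_++\ell_-$, and the partial normalisation is a log morphism $\nu\colon C\to C'$. For any log stack $Y$, composition with $\nu$ identifies the maps $C'\to Y$ with those maps $f\colon C\to Y$ which satisfy $fq_+=fq_-$ and have opposite slopes at $q_+$ and $q_-$.

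Consequently $\gl^*\Mpt_\Lambda(X)=\Mpt_\Lambda(X)\times_{\Mpt_{g,n}}\Mpt_\Gamma$ is the disjoint union of the stacks
\[
\Mpt_{\Lambda|\Xi}(X)=\Mpt_\Xi(X)\times_{X\times X}X,
\]
where $\Xi$ runs over the set $\gl^*\Lambda$ of discrete data attained by the cut maps. Fix $\Xi$, and let $\pm b\in\Z^m$ be its contact orders at $q_\pm$. Put
\[
c_+^\Xi=\gcd\{|b_j|:b_j<0\},\qquad c_-^\Xi=\gcd\{b_j:b_j>0\},\qquad s_\pm=c_\pm^\Xi r_\pm .
\]
If one of these sets is empty, the constant is $1$ and the factor $s_\pm$ is omitted. These are the quantities of \cite[\S7.3]{HHS}. As a function of the position of the tip, $s_+$ is normalised to equal $1$ at the primitive vector along the negative part of $b$, and likewise $s_-$ for the positive part.

\begin{definition}\label{def:red}
The \emph{reduced class} in $\LogCH_*(\Mpt_\Xi(X))$ is
\[
[\Mpt_\Xi(X)]^\red=\Bigl\langle\min(\ell_+,r_-)\,\min(\ell_-,r_+)\prod_{i=1}^n\ell_ir_i\Bigr\rangle .
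\]
\end{definition}

This product is visibly admissible. We will prove the following.

\begin{theorem}\label{thm:main}
In $\LogCH_*(\Mpt_{\Lambda|\Xi}(X))$ we have
\begin{align}
r_+r_-\,\gl^![\Mpt_\Lambda(X)]^\vir&=\Delta_X^![\Mpt_\Xi(X)]^\vir,\label{eq:mainvir}\\
\gl^![\Mpt_\Lambda(X)]^\vir&=\Delta_X^![\Mpt_\Xi(X)]^\red.\label{eq:mainred}
\end{align}
\end{theorem}

Multiplying \eqref{eq:mainvir} by $c_+^\Xi c_-^\Xi$ and summing over $\Xi$ gives Theorem~\ref{thm:A}. Summing \eqref{eq:mainred} gives Theorem~\ref{thm:B}.

\subsection{The gluing diagram}\label{sec:diagram}
Let $\cT=\cT_\Xi\times_{\cA^m\times\cA^m}\cA^m$ be the Artin fan of tropical maps in $\cT_\Xi$ for which the tips of $q_+$ and $q_-$ have the same image. Joining the two legs into an edge, which is contracted if its length is zero, defines compatible morphisms $\cT_\Gamma\to\cT_{g,n}$ and $\cT\to\cT_\Lambda$.

Choose free subdivisions of $\cT_\Lambda$ and $\cT_\Xi$ on which the three classes in Theorem~\ref{thm:main} are defined. Then choose a free subdivision $\cB$ of $\cT$ mapping to both. \emph{From now on, the towers \eqref{eq:tower} for $\Lambda$ and for $\Xi$ are both formed over this $\cB$.}

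\begin{lemma}\label{lem:tips}
On $\cB$ we have $r_+\ge\ell_-$ and $r_-\ge\ell_+$, and there is an equality of closed substacks
\[
Z_\Xi=Z_\Lambda\cap D(\ell_+)\cap D(\ell_-).
\]
\end{lemma}

\begin{proof}
Suppose $b_j<0$. Along the leg $q_-$, the $j$th coordinate starts from a non-negative value and has slope $|b_j|$. Hence
\[
x_{+j}=x_{-j}\ge|b_j|\,\ell_- .
\]
This gives $r_+\ge\ell_-$ and $D(x_{+j})\supseteq D(\ell_-)$. The same holds with the signs exchanged when $b_j>0$. So the terms $D(x_{\pm j})$ in the definition of $Z_\Xi$ are redundant.
\end{proof}

Put $G=\Mpt_{\Lambda|\Xi}(X)\times_\cT\cB$ and $\Mpt'=\Mpt_{g,n}\times_{\cT_{g,n}}\cT_\Gamma$. We obtain a commutative diagram in which every arrow is strict:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
W_\Lambda\ar[d,"P_\Lambda"'] & G\ar[l,"e"']\ar[r,"\delta"]\ar[d,"P"'] & W_\Xi\ar[dl,"P_\Xi"]\\
V_\Lambda\ar[d] & V_\Xi\ar[l]\ar[d] & \\
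\Mpt' & \Mpt_\Gamma\ar[l,"\gamma"'] &
\end{tikzcd}
\end{equation}
The lower square is cartesian. Indeed, $V_\Lambda=\Mpt'\times_{\cT_\Gamma}Z_\Lambda$, while $V_\Xi=\Mpt_\Gamma\times_{\cT_\Gamma}Z_\Lambda$ by Lemma~\ref{lem:tips}, because $\Mpt_\Gamma$ lies over $D(\ell_+)\cap D(\ell_-)$.

A point of $G$ is a point of $V_\Xi$ together with a lift $f'\colon C'\to X$ of the glued map $C'\to\cA^m$, such that $f'$ is stable and $f'\nu$ has discrete data $\Xi$. These conditions are open, so $G$ is open in $W_\Lambda\times_{V_\Lambda}V_\Xi$. We give $P$ the obstruction theory pulled back from $P_\Lambda$. The morphism $\delta$ sends $f'$ to $f'\nu$.

In particular $(G,\cB)$ is a model of $\Mpt_{\Lambda|\Xi}(X)$, and it may be used in \eqref{eq:logpull} for both $\gl$ and $\Delta_X$. The strict morphisms appearing there are $e$ and $\delta$, with the following obstruction theories.
\begin{itemize}
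\item The morphism $\gamma$ is representable, since the gluing map of prestable curves is, and it is lci, since its source and target are smooth. As $\Mpt'\to\Mpt_{g,n}$ is log \'etale, $\LL_\gl^{\log}=\LL_\gamma$. So $e^!$ is the ordinary Gysin pullback $\gamma^!$.
\item As $X$ is log smooth, $\LL^{\log}_{\Delta_X}=T^\vee[1]$. So $\delta^!$ is defined by some obstruction theory $\ev^*T^\vee[1]\to\LL_\delta$, where $\ev\colon G\to X$ is evaluation at the node. We will not need to know which.
\end{itemize}

Put $\omega=\prod_{i=1}^n\ell_ir_i\cdot[\cB]\in\CH_*(Z_\Lambda)$. By Lemma~\ref{lem:tips}, the two minima in Definition~\ref{def:red} equal $\ell_+$ and $\ell_-$ on $\cB$. Hence \eqref{eq:logpull} and \eqref{eq:basechange} give the following representatives in $\CH_*(G)$:
\begin{equation}\label{eq:three}
\begin{aligned}
\gl^![\Mpt_\Lambda(X)]^\vir&=\gamma^!P_\Lambda^!\,t_\Lambda^*\,\omega,\\
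\Delta_X^![\Mpt_\Xi(X)]^\red&=\delta^!P_\Xi^!\,t_\Xi^*(\ell_+\ell_-\cdot\omega),\\
\Delta_X^![\Mpt_\Xi(X)]^\vir&=\delta^!P_\Xi^!\,t_\Xi^*(r_+r_-\ell_+\ell_-\cdot\omega).
\end{aligned}
\end{equation}
From here on, log structures play no further part.

\subsection{Comparing the pullbacks}\label{sec:proof}
We need one identity for the curves and one for the maps.

\begin{lemma}\label{lem:curves}
We have $\gamma^!t_\Lambda^*\,\omega=t_\Xi^*(\ell_+\ell_-\cdot\omega)$ in $\CH_*(V_\Xi)$.
\end{lemma}

\begin{proof}
Factor $\gamma$ as
\[
\Mpt_\Gamma\xrightarrow{\ u\ }\Mpt''\xrightarrow{\ \iota\ }\Mpt',
\qquad \Mpt''=D(\ell_+)\cap D(\ell_-)\subseteq\Mpt'.
\]
By Section~\ref{sec:curves}, $\Mpt'$ is smooth over $\bigcap_{i=1}^nD(\ell_i)\subseteq\cT_\Gamma$, which has a factor $\cA^2$ with coordinates $\ell_\pm$. So $\iota$ is a smooth base change of $B\Gm^2\to\cA^2$, and $\iota^!$ is multiplication by $\ell_+\ell_-$.

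The source and target of $u$ are both smooth over the intersection $Z_\Gamma\subseteq\cT_\Gamma$ of the divisors of all $n+2$ leg lengths. Hence $u$ is lci, and it stays lci, with the same cotangent complex, after base change to any integral stack over $Z_\Gamma$. By \ref{V3} it follows that $u^!t_\Lambda^*=t_\Xi^*$ on $\CH_*(Z_\Xi)$. Now \ref{V2} and \ref{V1} give
\[
\gamma^!t_\Lambda^*\,\omega=u^!\iota^!t_\Lambda^*\,\omega
=u^!t_\Lambda^*(\ell_+\ell_-\cdot\omega)=t_\Xi^*(\ell_+\ell_-\cdot\omega).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:maps}
We have $P^!=\delta^!P_\Xi^!$ on $\CH_*(V_\Xi)$.
\end{lemma}

\begin{proof}
Let $\pi\colon C\to G$ and $\pi'\colon C'\to G$ be the cut and glued curves, with maps $f=f'\nu$ and $f'$ to $X$, and let $q\colon G\to C'$ be the node. Write $E$ and $E'$ for the obstruction complexes of $P_\Xi$ and $P$, so that $\delta^*E=(R\pi_*f^*T)^\vee$ and $E'=(R\pi'_*f'^*T)^\vee$. Tensor the exact sequence
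\[
0\longrightarrow\cO_{C'}\longrightarrow\nu_*\cO_C\longrightarrow q_*\cO_G\longrightarrow0
\]
with $f'^*T$, push forward to $G$, and dualise. This gives the upper distinguished triangle in
\[
\begin{tikzcd}
\delta^*E\ar[r]\ar[d] & E'\ar[r]\ar[d] & \ev^*T^\vee[1]\ar[r,"+1"]\ar[d,dashed,"\theta"] & {}\\
\delta^*\LL_{P_\Xi}\ar[r] & \LL_P\ar[r] & \LL_\delta\ar[r,"+1"] & {}
\end{tikzcd}
\]
The left square commutes. Indeed, under the identification in \eqref{eq:pot}, its two composites are the maps $\nu^*df'$ and $df$ from $f^*T^\vee$ to $\pi^*\LL_P$, and these agree by the chain rule.

Choose \emph{any} $\theta$ completing the square to a morphism of triangles. The two solid vertical arrows are bijective on $h^0$ and surjective on $h^{-1}$, so the long exact cohomology sequences show the same for $\theta$. Thus $\theta$ is a perfect obstruction theory for $\delta$. If $\delta_\theta^!$ is its virtual pullback, then $P^!=\delta_\theta^!P_\Xi^!$ by \ref{V2}. Finally $\delta_\theta^!=\delta^!$ by Lemma~\ref{lem:bundle}, since both have obstruction bundle $\ev^*T$.
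\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \ref{V1} to the two squares of \eqref{eq:diagram}, and then Lemmas~\ref{lem:curves} and~\ref{lem:maps}:
\[
\gamma^!P_\Lambda^!\,t_\Lambda^*\,\omega
=P^!\gamma^!t_\Lambda^*\,\omega
=P^!t_\Xi^*(\ell_+\ell_-\cdot\omega)
=\delta^!P_\Xi^!\,t_\Xi^*(\ell_+\ell_-\cdot\omega).
\]
By \eqref{eq:three}, this is \eqref{eq:mainred}. The class $\ell_+\ell_-\cdot\omega$ lives on $Z_\Xi$, whose support lies in the divisor of each finite $r_\pm$. So the factors $r_\pm$ in the last line of \eqref{eq:three} act as first Chern classes, and these commute with $\delta^!P_\Xi^!t_\Xi^*$. Multiplying \eqref{eq:mainred} by $r_+r_-$ therefore gives \eqref{eq:mainvir}.
\end{proof}

\begin{remark}
The virtual class is a multiple of the reduced class already on $\Mpt_\Xi(X)$:
\[
[\Mpt_\Xi(X)]^\vir=\max(\ell_+,r_-)\,\max(\ell_-,r_+)\,[\Mpt_\Xi(X)]^\red .
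\]
To see this, suppose that $\phi$, $\phi'$ and $\mu=\min(\phi,\phi')$ are conewise linear. The divisors of $\phi-\mu$ and $\phi'-\mu$ are disjoint, so expanding gives $\phi\cdot\phi'=\max(\phi,\phi')\cdot\mu$ as operators with support in $D(\mu)$. In the separating case the reduced class involves functions from both factors, so we do not claim that it is an exterior product.
\end{remark}

\appendix
\section{Virtual pullback along unramified morphisms}\label{sec:app}

For closed immersions of schemes, the following is contained in the proof of \cite[Proposition 6.1(a)]{Ful}. We give the argument in a form valid for stacks.

\begin{applemma}\label{lem:bundle}
Let $\delta\colon G\to W$ be a representable morphism of algebraic stacks of finite type, and let $N$ be a vector bundle of rank $d$ on $G$. All perfect obstruction theories $N^\vee[1]\to\LL_\delta$ define the same virtual pullback $\CH_*(W)\to\CH_{*-d}(G)$.
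\end{applemma}

\begin{proof}
If such an obstruction theory exists then $h^0(\LL_\delta)=0$. So $\delta$ is unramified, and its normal cone $K$ is an ordinary cone over $G$. The obstruction theory embeds $K$ in $N$. The virtual pullback of a class is obtained by specialising it to a class $\beta\in\CH_*(K)$, which does not involve the embedding, and then intersecting with the zero section of $N$.

Let $p\colon\mathbb P(K\oplus1)\to G$ be the projective completion of $K$, and extend $\beta$ to a class $\overline\beta$ on it. The embedding defines a section of $p^*N\otimes\cO(1)$. This section vanishes nowhere at infinity, and on $K$ it is the embedding itself. Hence
\[
0_N^!\,\beta=p_*\bigl(c_d(p^*N\otimes\cO(1))\cap\overline\beta\bigr),
\]
and the right side does not depend on the embedding.
\end{proof}

\begin{thebibliography}{CCUW20}

\bibitem[AC14]{AC}
D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. \textbf{18} (2014), 465--488.

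\bibitem[ACGS20]{ACGS}
D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem[AW18]{AW}
D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018), 595--620.

\bibitem[Bar18]{Bar}
L.~J.~Barrott, \emph{Logarithmic Chow theory}, arXiv:1810.03746.

\bibitem[BNR24]{BNR}
L.~Battistella, N.~Nabijou and D.~Ranganathan, \emph{Logarithmic negative tangency and root stacks}, arXiv:2402.08014.

\bibitem[Beh97]{Beh}
K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[BF97]{BF}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[CCUW20]{CCUW}
R.~Cavalieri, M.~Chan, M.~Ulirsch and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020), e23.

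\bibitem[CI26]{CI}
A.~Cela and A.~Iribar L\'opez, \emph{Bivariant Chow groups of algebraic stacks}, arXiv:2612.26845.

\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GS13]{GS}
M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013), 451--510.

\bibitem[HHS26]{HHS}
L.~Herr, D.~Holmes and P.~Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[HS23]{HS}
D.~Holmes and P.~Spelier, \emph{Logarithmic cohomological field theories}, arXiv:2308.01099.

\bibitem[KM94]{KM}
M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem[Kre99]{Kre}
A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

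\bibitem[Man12]{Man}
C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem[PRSS24]{PRSS}
R.~Pandharipande, D.~Ranganathan, J.~Schmitt and P.~Spelier, \emph{Logarithmic tautological rings of the moduli spaces of curves}, arXiv:2410.22546.

\bibitem[Sie04]{Sie}
B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in \emph{Frobenius manifolds}, Vieweg, 2004; arXiv:math/0509076.

\bibitem[Spe25]{Spe}
P.~Spelier, \emph{Splitting formulas for the logarithmic double ramification cycle}, arXiv:2504.09726.

\end{thebibliography}

\end{document}
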